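\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact contraction rates for Poisson intensity learning with Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirichenko and van Zanten showed that the Sigmoidal Gaussian Cox Process learns a strictly positive, $\beta$-smooth Poisson intensity on $[0,1]^d$ at the minimax rate up to a power of $\log n$. We determine this power. With the squared exponential kernel and the usual gamma priors the exact rate is $(\log n/n)^{\beta/(2\beta+d)}$, and no prior on the length scale does better. We also remove the positivity assumption. For intensities that may vanish we find the exact rate for $\beta\le2$, which is minimax up to a logarithmic factor, and we show that for $\beta>2$ the method is suboptimal by a power of $n$.
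\end{abstract}

\section{Introduction}

Point patterns in space or time are often modelled as inhomogeneous Poisson processes with an unknown intensity. The Sigmoidal Gaussian Cox Process (SGCP) of \citet{AMM} is a Bayesian method for learning this intensity. It represents it as a random constant times a transformed Gaussian process (GP) with a random length scale.

For strictly positive intensities of smoothness $\beta$ on $[0,1]^d$, the minimax rate based on $n$ patterns is $n^{-\beta/(2\beta+d)}$ \citep{Kut}. \citet{KvZ} proved that the SGCP posterior contracts at the rate $n^{-\beta/(2\beta+d)}\log^\rho n$, without knowledge of $\beta$. For the squared exponential kernel with gamma priors their proof gives $\rho=(d+1)/2+2(d+1)\beta/(2\beta+d)$. For closely related priors, \citet{vdVvZ} and, in the Poisson model, \citet{GS} have $\rho=(d+1)/2+(d+1)\beta/(2\beta+d)$. The extension to covariates and anisotropy by \citet{DG} leaves $\rho$ unspecified. The Poisson results just mentioned, like those of \citet{BSvZ} for splines, all assume that the intensity is bounded away from zero.

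The sharpest related result that we know is due to \citet{CKP}. They consider heat kernel priors on compact manifolds, in the white noise, regression and density models, and obtain the rate $(\log n/n)^{\beta/(2\beta+d)}$, with a lower bound in white noise. Their upper bound uses a length scale prior whose tail is tuned to the entropy of the process: $q=1+d/2$ in \eqref{ell} below, whereas the gamma prior has $q=0$. See also \citet{HS} for related priors in a sequence model.

Ideally the SGCP would attain the minimax rate with no logarithm, and with no positivity assumption. We show that both hopes fail, and we find what is true instead. For positive intensities and the standard priors, the exact exponent is $\rho=\beta/(2\beta+d)$. For $d=\beta=2$ this is $1/3$, against $7/2$ and $5/2$ above. No tuning of the length scale prior is needed to reach this exponent, and none can lower it. For intensities that may vanish, the method is minimax up to logarithmic factors if and only if $\beta\le2$.

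Technically, the gamma prior is too weak a penalty for the usual sieve argument to be sharp. We therefore argue in two stages. A crude rate, combined with an upper bound on small ball probabilities, locates the posterior of the length scale. A much smaller sieve then gives the exact rate. Excluding hyper parameters through small ball probabilities is an idea found in \citet{Cas}, \citet{RS} and \citet{JT}. Here it has to be carried through a link function that saturates and a multiplicative constant that is not identified. Zeros of the intensity require a further approximation argument.

Section \ref{model} describes the model and Section \ref{main} states the results. The proofs are in Section \ref{proofs}, and Section \ref{concl} lists what remains open.

\section{The SGCP model}\label{model}

\subsection{Observation model}

The data $N^1,\dots,N^n$ are independent Poisson processes on $S=[0,1]^d$ with intensity $\la_0\ge0$. We write $\EE_{\la_0}$ for expectation under their law, and $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the usual norms on $S$. As in \citet{KvZ}, the loss is
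\[
H(\la,\la_0)=\|\sqrt\la-\sqrt{\la_0}\|_2 .
\]

\subsection{Prior model}

Under the prior, $\la=\la^*\sigma(g)$. Given $\ell>0$, the process $g$ is a centred GP with
\[
\EE g(s)g(t)=\int e^{-i\langle\xi,\ell(t-s)\rangle}\mu(\xi)\,d\xi .
\]
The spectral density $\mu$ is even, satisfies $\int e^{c_1\|\xi\|}\mu(\xi)\,d\xi<\infty$ for some $c_1>0$, and is bounded away from zero on a ball $\{\|\xi\|\le c_\mu\}$. For large $t$ define
\[
r_-(t)=\sup\Big\{r:\inf_{\|\xi\|\le r}\mu(\xi)\ge e^{-t}\Big\},\qquad
r_+(t)=\inf\Big\{r\ge1:\int_{\|\xi\|>r}\mu\le e^{-t}\Big\}.
\]
Fix $0\le\gamma_-\le\gamma_+\le1$ such that $r_-(t)\gtrsim t^{\gamma_-}$ and $r_+(t)\lesssim t^{\gamma_+}$. The choice $(\gamma_-,\gamma_+)=(0,1)$ is always allowed. We say that $\mu$ has \emph{order} $\nu\ge1$ if, for some $c,C>0$,
\[
ce^{-C\|\xi\|^\nu}\le\mu(\xi)\le Ce^{-c\|\xi\|^\nu},\qquad \xi\in\RR^d .
\]
Then $r_\pm(t)\asymp t^{1/\nu}$ and we take $\gamma_\pm=1/\nu$. The squared exponential kernel has order $2$.

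The density $p_\ell$ of $\ell$ satisfies, for some $q\ge0$, $D_1,D_2>0$ and all large $x$,
\begin{equation}\label{ell}
\exp(-D_1x^d\log^qx)\le p_\ell(x)\le\exp(-D_2x^d\log^qx).
\end{equation}
If $\ell^d$ is gamma distributed, then $q=0$. The variable $\la^*$ has a positive continuous density on $(0,\infty)$, and $\PP(\la^*>x)\le C_0e^{-c_0x^\kappa}$ for some $c_0,C_0,\kappa>0$. The link $\sigma:\RR\to(0,1)$ is a smooth bijection with a positive, bounded derivative, and
\begin{equation}\label{link}
\inf_{x\le0}\sigma'(x)/\sigma(x)>0 .
\end{equation}

\subsection{Full hierarchical model}

We draw $\ell$, then $g$ given $\ell$, and independently $\la^*$. The joint prior is denoted by $\Pi$, the posterior by $\Pi_n$, and the law of $g$ given $\ell$ by $\PP_\ell$.

This is the model of \citet{KvZ}, with the following differences. We do not need $\mu$ to be monotone along rays. We state explicitly the lower bound on $\mu$ near $0$ and the smooth invertibility of $\sigma$, on which their prior mass bound also relies. Condition \eqref{link} is new. It holds for both links that they mention, the logistic function and the normal distribution function.

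\section{Main results}\label{main}

Let $C^\beta(S)$ be the H\"older space, where for integer $\beta$ the derivatives of order $\beta-1$ are required to be Lipschitz. Put
\begin{align*}
\CC^\beta(B)&=\{\la\ge0:\ \|\la\|_{C^\beta}\le B,\ \max\la-\min\la\ge1/B\},\\
\CC_+^\beta(B)&=\{\la\in\CC^\beta(B):\ \min\la\ge1/B\}.
\end{align*}
Throughout, $B$ is any sufficiently large constant. The condition on $\max\la-\min\la$ only serves to make our bounds uniform: every non-constant, nonnegative element of $C^\beta(S)$ lies in some $\CC^\beta(B)$.

We call $\eps_n$ a \emph{rate} on a class $\CC$ if the first of the following statements holds for some $M>0$, and a \emph{lower bound} if the second does:
\[
\sup_{\la_0\in\CC}\EE_{\la_0}\Pi_n\big(H(\la,\la_0)\ge M\eps_n\big)\to0,\qquad
\sup_{\la_0\in\CC}\EE_{\la_0}\Pi_n\big(H(\la,\la_0)\ge\eps_n/M\big)\to1 .
\]
If both hold, $\eps_n$ is the \emph{exact rate}. For $\CC=\{\la_0\}$ we say ``at $\la_0$''. Let $\tau_\pm=q\vee(1+d\gamma_\pm)$.

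\begin{theorem}\label{T1}
Let $\beta>0$ and
\[
\eps_n=n^{-\beta/(2\beta+d)}\log^\rho n,\qquad
\rho=\frac{\beta(\tau_+-d\gamma_-)}{2\beta+d}+\frac{\tau_+-\tau_-}2 .
\]
\begin{enumerate}
\item[(i)] $\eps_n$ is a rate on $\CC_+^\beta(B)$, and at every strictly positive $\la_0\in C^\beta(S)$.
\item[(ii)] If $\mu$ has order $\nu$, so that
\[
\eps_n=\big(n^{-1}\log^{1\vee(q-d/\nu)}n\big)^{\beta/(2\beta+d)},
\]
then $\eps_n$ is the exact rate on $\CC_+^\beta(B)$. Moreover, there is a single $\la_0\in\CC_+^\beta(B)$ at which $\rho$ cannot be lowered. If $\beta$ is not an integer, $\eps_n$ is the exact rate at this $\la_0$.
\end{enumerate}
\end{theorem}

With $k_1=\beta((1+d)\vee q)/(2\beta+d)$, part (i) gives $\rho\le k_1+d/2$ for every $\mu$, to be compared with $2k_1+(d+1)/2$ in \citet{KvZ}. For the squared exponential kernel, part (ii) gives the exact rate $(\log n/n)^{\beta/(2\beta+d)}$ for all $0\le q\le1+d/2$. The next theorem shows that the remaining logarithm is not caused by the prior on $\ell$.

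\begin{theorem}\label{T2}
Instead of \eqref{ell}, let $\ell$ have an arbitrary distribution on $(0,\infty)$ that does not depend on $n$. Let $\beta>0$. If $\mu$ has order $\nu$, then $(\log n/n)^{\beta/(2\beta+d)}$ is a lower bound on $\CC_+^\beta(B)$. If instead $\mu$ is any non-increasing function of $\|\xi\|$ satisfying our standing assumptions, this is true along a subsequence of $n$.
\end{theorem}

Finally we allow the intensity to vanish.

\begin{theorem}\label{T3}
Let $\sigma$ be the logistic function and let $\mu$ have order $\nu$. Put $\tau=\max\{2,q,1+d/\nu\}$ and
\[
\zeta_n(\beta)=\Big(\frac{\log^\tau n}{n(\log\log n)^{d/\nu}}\Big)^{\beta/(2\beta+2d)} .
\]
\begin{enumerate}
\item[(i)] For $0<\beta\le2$, the exact rate on $\CC^\beta(B)$ is $\zeta_n(\beta)$.
\item[(ii)] For $\beta>2$, $\zeta_n(2)$ is a rate on $\CC^\beta(B)$. For some $C$, the sequence $n^{-1/(d+2)}\log^{-C}n$ is a lower bound at $\la_0(x)=x_1$.
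\end{enumerate}
\end{theorem}

The benchmark here is the minimax rate for $H$ on $\CC^\beta(B)$, which is $n^{-\beta/(2\beta+2d)}$ for all $\beta>0$. This slowing down of Hellinger rates by zeros goes back to \citet{Bir}; a proof for our setting is in Section \ref{bench}. So the SGCP is nearly minimax for $\beta\le2$. Beyond that its rate stays at $n^{-1/(d+2)}$ up to logarithms, even at a linear intensity.

\section{Proofs}\label{proofs}

We write $L=\log n$ and $H=H(\la,\la_0)$, and assume that $n$ is large. To obtain uniform statements we let $\la_0$ depend on $n$. Constants depend only on the prior, on $d,\beta,B$, and on the fixed exponents $a,b>0$ below. Events $E_n$ are called \emph{negligible} if $\EE_{\la_0}\Pi_n(E_n)\to0$.

We start with a version of the general theorem of \citet{GGV} that does not require $\la_0$ to be positive. Let $D(\la)=\int_S(\la-\la_0)^2/\la$.

\begin{theorem}\label{gen}
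Let $\Pi$ be any prior on positive continuous intensities, possibly with hyper parameters. Suppose that $n\delta_n^2\to\infty$ and
\begin{equation}\label{PM}
\Pi(D(\la)\le\delta_n^2)\ge e^{-n\delta_n^2}.
\end{equation}
\begin{enumerate}
\item[(a)] Events of prior probability at most $e^{-4n\delta_n^2}$ are negligible.
\item[(b)] If $\eta_n\ge\delta_n$ and $\FF_n$ is covered by $e^{n\eta_n^2}$ uniform balls of radius $1/(2n)$, then $\{\la\in\FF_n,\ H\ge4\eta_n\}$ is negligible.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R(\la)=e^{-n\int(\la-\la_0)}\prod_x\la(x)/\la_0(x)$, with the product over all observed points. Then $\Pi_n(E)=\int_ER\,d\Pi/\int R\,d\Pi$. The formula $\EE_{\la_0}\prod_xf(x)=\exp(n\int(f-1)\la_0)$ gives
\[
\EE_{\la_0}R\le1,\qquad \EE_{\la_0}R^{-1}=e^{nD(\la)},\qquad \EE_{\la_0}\sqrt R=e^{-nH^2/2}.
\]
Apply Jensen's inequality to $\Pi$ conditioned on $\{D\le\delta_n^2\}$, and then Markov's inequality. This shows that $\int R\,d\Pi\ge e^{-3n\delta_n^2}$ with probability at least $1-e^{-n\delta_n^2}$, and (a) follows.

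For (b), take a ball that meets the event and let $u$ be its upper envelope. On the ball $0\le u-\la\le1/n$, so $R(\la)\le eR(u)$, and $H(u,\la_0)\ge3\eta_n$. The square root of the numerator therefore has expectation at most $\sqrt e\,e^{n\eta_n^2-9n\eta_n^2/2}$. Now use $\Pi_n(E)\le\Pi_n(E)^{1/2}$ and the bound on the denominator.
\end{proof}

\subsection{Sieves, entropy and remaining mass}

Throughout, $n^a\le K\le n$. Put $A=3+1/\kappa$ and $A'=4(A+d+2)$. Let $\TT_K$ be the space of real trigonometric polynomials $p(x)=\sum_{\|k\|_\infty\le K}a_ke^{i\langle k,x\rangle}$. Let $\GG_K$ be the set of $f\in C(S)$ with $\|f-p\|_\infty\le n^{-A}$ for some $p\in\TT_K$ with $\sum|a_k|\le n^{d+2}$. The sieves are
\[
\FF_K=\{t\sigma(f):\ 0<t\le n^{1/\kappa},\ f\in\GG_K\}.
\]
Let $\Gamma_n=\{jn^{-3}:1\le j\le\lceil n^A\rceil\}$. Since $\sigma$ is Lipschitz, every $\la\in\FF_K$ satisfies
\begin{equation}\label{close}
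\|\la-t\sigma(p)\|_\infty\le n^{-2},\qquad\text{hence}\quad H(\la,t\sigma(p))\le1/n,
\end{equation}
for some $t\in\Gamma_n$ and some such $p$. By rounding the coefficients of $p$, we can cover $\GG_K$ by $e^{CK^dL}$ uniform balls of radius $2n^{-A}$, and $\FF_K$ by $e^{CK^dL}$ uniform balls of radius $1/(2n)$.

Fix a smooth $\chi$ with support in $(-\pi,\pi)^d$ and $\chi=1$ on $[-1,2]^d$. We write $\hat f(\xi)=(2\pi)^{-d}\int f(x)e^{-i\langle\xi,x\rangle}dx$.

\begin{lemma}\label{sieve}
If $2\ell r_+(A'L)\le K$, then $\PP_\ell(g\notin\GG_K)\le e^{-n}$. Consequently,
\begin{equation}\label{rem}
\Pi\big(2\ell r_+(A'L)\le K,\ \la\notin\FF_K\big)\le Ce^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\chi g$ in a Fourier series on $[-\pi,\pi]^d$. The coefficients $a_k$ are centred Gaussian, with
\[
s_k^2:=\EE|a_k|^2=\int|\hat\chi(k-\ell\xi)|^2\mu(\xi)\,d\xi\lesssim1 .
\]
For $\|k\|_\infty>K$ and any fixed $j$, the rapid decay of $\hat\chi$ gives
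\[
s_k^2\lesssim\|k\|^{-2j}+\int_{\|\xi\|>\|k\|/(2\ell)}\mu .
\]
The last integral is at most $n^{-A'}$. As $\ell\le n$, it is also at most $Ce^{-c_1\|k\|/(2n)}$. Bounding it by the geometric mean of the two and taking $j$ large, we obtain
\[
\sum_{\|k\|_\infty>K}s_k\le n^{-A-1},\qquad \sum_{\|k\|_\infty\le K}s_k\le n^{d+1}.
\]
For either range of $k$, let $Z=\sum|a_k|$ and $s=\sum s_k$. By convexity $\EE e^{Z^2/(4s^2)}\le\sqrt2$, so $\PP(Z>ns)\le\sqrt2e^{-n^2/4}$. This proves the first claim. The second follows from the tail bound on $\la^*$.
\end{proof}

\subsection{Prior mass condition}\label{pm}

Let $\HH^\ell$ be the reproducing kernel Hilbert space of $g$ under $\PP_\ell$. We use three standard facts \citep{RKHS,vdVvZ}. A centred ball has at least the probability of any translate. Shifting it by $f\in\HH^\ell$ lowers its probability by at most a factor $\exp(-\|f\|^2_{\HH^\ell}/2)$. Finally, for real $f\in L^2(\RR^d)$ with compactly supported $\hat f$,
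\begin{equation}\label{rk}
\|f\|_{\HH^\ell}^2\le\ell^d\int|\hat f(\xi)|^2/\mu(\xi/\ell)\,d\xi .
\end{equation}
Under the condition of Lemma \ref{sieve}, one of the balls covering $\GG_K$ has probability at least $e^{-CK^dL}/2$. Hence
\begin{equation}\label{sb}
\PP_\ell(\|g-f\|_\infty\le1/n)\ge\exp(-CK^dL-\|f\|_{\HH^\ell}^2/2).
\end{equation}
Now let $n^a\le\ell_n\le n^{1-a}$ and $\tau'\ge\tau_+$, and suppose that $\|f\|^2_{\HH^\ell}\lesssim\ell_n^dL^{\tau'}$ for $\ell\in[\ell_n,2\ell_n]$. Integrating \eqref{sb} over this interval, with $K=4\ell_nr_+(A'L)$, gives for fixed $T>0$
\begin{equation}\label{sb2}
\Pi(|\la^*-T|\le1/n,\ \|g-f\|_\infty\le1/n)\ge\exp(-C\ell_n^dL^{\tau'}).
\end{equation}

To construct $f$, fix an even Schwartz function $\psi$ such that $(2\pi)^d\hat\psi$ equals $1$ near $0$ and vanishes for $\|\xi\|\ge1/2$. Put $w_J(x)=\int w(x-y/J)\psi(y)\,dy$. Splitting the integral in \eqref{rk} at $\|\xi\|=c_\mu\ell$ yields
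\begin{equation}\label{rk2}
\|w_J\|^2_{\HH^\ell}\lesssim\ell^d\big(\|w\|^2_{L^2(\RR^d)}+e^t\|w-w_{c_\mu\ell}\|^2_{L^2(\RR^d)}\big)
\quad\text{if }J\le\ell r_-(t).
\end{equation}

\begin{lemma}\label{pos}
If $\|\la_0\|_{C^\beta}\le B$ and $\la_0\ge1/B$, then \eqref{PM} holds with $\delta_n$ a constant multiple of $\delta=(L^{\tau_+-d\gamma_-}/n)^{\beta/(2\beta+d)}$.
\end{lemma}

\begin{proof}
Extend $\sigma^{-1}(\la_0/(2B))$ to a function $w$ on $\RR^d$ with bounded $C^\beta$-norm and support in a fixed ball. Put $\ell_n=\delta^{-1/\beta}L^{-\gamma_-}$, so that $\ell_n^dL^{\tau_+}=n\delta^2$. Let $\theta=(\beta\wedge1)/(2\beta+d)$ and $J=\ell_nr_-(\theta L)$.

All moments of $\psi$ of positive order vanish, so $\|w-w_J\|_\infty\lesssim J^{-\beta}\lesssim\delta$. Also $\|w-w_{c_\mu\ell}\|_{L^2(\RR^d)}\lesssim\ell^{-(\beta\wedge1)}$. Thus \eqref{rk2} with $t=\theta L$ gives $\|w_J\|^2_{\HH^\ell}\lesssim\ell_n^d$ for $\ell\in[\ell_n,2\ell_n]$. Apply \eqref{sb2} with $f=w_J$ and $T=2B$. On that event $\|\la-\la_0\|_\infty\lesssim\delta$, and so $D(\la)\lesssim\delta^2$.
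\end{proof}

\subsection{Locating the length scale}

The next lemma shows that the GP itself penalises large values of $\ell$.

\begin{lemma}\label{occam}
Let $\la_0\in\CC^\beta(B)$. For all $\ell\ge n^a$ and all $t>0$,
\[
\PP_\ell\big(H(t\sigma(g),\la_0)\le n^{-b}\big)\le\exp\big(-c\,\ell^dr_-(bL)^dL\big).
\]
\end{lemma}

\begin{proof}
Let $m_0=\max\la_0$. By the oscillation and H\"older conditions, the sets
\[
U=\{\la_0\ge m_0-\tfrac1{8B}\},\qquad V=\{m_0-\tfrac3{4B}\le\la_0\le m_0-\tfrac1{2B}\}
\]
have measure at least a constant $v_0>0$. If $t<m_0-1/(4B)$, then $U$ alone contributes a positive constant to $H$, and the event is empty. So assume that $t\ge m_0-1/(4B)$. On $V$ we then have $\la_0\ge1/(4B)$ and $\la_0/t\le1-c$. Put $w=\sigma^{-1}(\la_0/t)$ on $V$.

On the event in question, Chebyshev's inequality gives a subset of $V$ of measure at least $v_0/2$ on which $|\sqrt{t\sigma(g)}-\sqrt{\la_0}|\lesssim n^{-b}$. There $|\log\sigma(g)-\log\sigma(w)|\lesssim n^{-b}$, and both $\sigma(g)$ and $\sigma(w)$ are at most $1-c/2$. By \eqref{link} it follows that $|g-w|\le Cn^{-b}$, with $C$ independent of $t$. Call the points of $V$ where this inequality holds \emph{good}.

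Let $J=\lfloor\ell r_-(bL)/(4\sqrt d)\rfloor\gtrsim\ell$. For $y\in[0,1/J)^d$ consider the grid $x_j=y+j/J$, $j\in\{0,\dots,J-1\}^d$. On $[-\pi J,\pi J]^d$ the spectral density $\ell^{-d}\mu(\xi/\ell)$ of $g$ is at least $\ell^{-d}n^{-b}$. By Parseval's identity,
\[
{\rm Var}\Big(\sum_jz_jg(x_j)\Big)\ge\ell^{-d}n^{-b}(2\pi J)^d\sum_jz_j^2\gtrsim n^{-b}\sum_jz_j^2 .
\]
So any $k$ of the variables $g(x_j)$ have a joint density bounded by $(Cn^{b/2})^k$, and $k$ given grid points are all good with probability at most $(Cn^{-b/2})^k$.

On the event, the proportion of good grid points has average at least $v_0/2$ over $y$. It is therefore at least $v_0/4$ for a fraction at least $v_0/4$ of the shifts $y$. By Fubini's theorem and a union bound over subsets of the grid, the event has probability at most
\[
(4/v_0)\,2^{J^d}(Cn^{-b/2})^{v_0J^d/4}\le e^{-cJ^dL}.\qedhere
\]
\end{proof}

\begin{lemma}\label{loc}
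Suppose that \eqref{PM} holds with $n^{a-1/2}\le\delta_n\le n^{-a}$. Then $\{H\ge C\delta_nL^{(d+1)/2}\}$ is negligible. If moreover $\la_0\in\CC^\beta(B)$, then the events
\[
\{\ell>\bar\ell\},\qquad\{\la\notin\FF_K\},\qquad\{H\ge C\delta_nL^{(\tau_+-\tau_-)/2}\}
\]
are negligible, where $\bar\ell=C(n\delta_n^2/L^{\tau_-})^{1/d}$ and $K=C\bar\ell L^{\gamma_+}$.
\end{lemma}

\begin{proof}
Suppose that $\{\ell>x\}$ is negligible, for an $x$ equal to $(n\delta_n^2)^{1/d}$ up to logarithmic factors. Put $K=CxL^{\gamma_+}$. By \eqref{rem}, the covering bound and Theorem \ref{gen}, the events
\begin{equation}\label{step}
\{\la\notin\FF_K\}\quad\text{and}\quad\{H^2\ge C(\delta_n^2\vee x^dL^{1+d\gamma_+}/n)\}
\end{equation}
are then negligible. By \eqref{ell} and Theorem \ref{gen}(a) we may take $x=C(n\delta_n^2/L^q)^{1/d}$. This proves the first claim, and shows that $\{H>n^{-b}\}$ is negligible for $b=a/2$.

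Lemma \ref{occam} gives $\Pi(\ell>x,\ H\le n^{-b})\le\exp(-cx^dL^{1+d\gamma_-})$. By Theorem \ref{gen}(a) we may therefore also take $x=C(n\delta_n^2/L^{1+d\gamma_-})^{1/d}$. The smaller of the two choices is $\bar\ell$. Use \eqref{step} once more, with $x=\bar\ell$.
\end{proof}

\subsection{Intensities far from the sieves}

The lower bounds rest on counting sign patterns, a device from approximation theory \citep[see, e.g.,][]{MR}. Fix a smooth $\phi:\RR^d\to[0,1]$ with support in $(0,1)^d$ and $\phi=1$ on $Q=[1/4,3/4]^d$. For even $m$ let $I=\{k\in\{0,\dots,m-1\}^d:k_1<m/2\}$, and
\[
\phi_m(x)=\sum_{k\in I}\epsilon_k\phi(mx-k),
\]
where the $\epsilon_k$ are independent uniform signs. Note that $\|m^{-\beta}\phi_m\|_{C^\beta}\lesssim1$, and that $\phi_m(x)=0$ for $x_1\ge1/2$.

\begin{lemma}\label{signs}
There is a constant $C_1$ with the following property. Let $m\ge C_1K$, $0<\alpha\le1$, $f\in C(S)$ and $\la_0=f+\alpha\phi_m$. With probability at least $1-2e^{-m^d/32}$ over the signs, for all $t\in\Gamma_n$ and $p\in\TT_K$,
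\begin{equation}\label{far}
\big|\{x\in S:\ x_1\le1/2,\ |t\sigma(p(x))-\la_0(x)|\ge\alpha\}\big|\ge2^{-d-4}.
\end{equation}
If \eqref{far} holds and $0\le\la_0\le B$, then $H(\la,\la_0)\ge c\alpha-1/n$ for all $\la\in\FF_K$.
\end{lemma}

\begin{proof}
Fix $y\in Q$ and put $x_k=(k+y)/m$, so that $\la_0(x_k)=f(x_k)+\alpha\epsilon_k$. To each $(t,p)$ attach the sign vector that is $+1$ at those $k\in I$ for which $t\sigma(p(x_k))>f(x_k)$, and $-1$ elsewhere. Wherever it differs from $\epsilon_k$, we have $|t\sigma(p(x_k))-\la_0(x_k)|\ge\alpha$.

For fixed $t$, each sign compares $p(x_k)$ with a fixed threshold. These vectors thus form a class of VC dimension at most $d_K=\dim\TT_K\le(3K)^d$. By Sauer's lemma there are at most $|\Gamma_n|(e|I|/d_K)^{d_K}$ vectors in all, which is at most $e^{|I|/16}$ if $C_1$ is large. Call $y$ \emph{bad} if one of them differs from $(\epsilon_k)$ in fewer than $|I|/4$ places. By Hoeffding's inequality, $y$ is bad with probability at most $e^{|I|/16-|I|/8}=e^{-m^d/32}$.

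By Markov's inequality, with the stated probability the bad $y$ fill at most half of $Q$. The set in \eqref{far} then has measure at least $\frac12|Q|\,m^{-d}|I|/4=2^{-d-4}$. The last claim follows from \eqref{close}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T1}}

Lemmas \ref{pos} and \ref{loc} give the rate $\eps_n$ on $\CC_+^\beta(B)$, and hence at every non-constant positive $\la_0\in C^\beta(S)$. For a constant $\la_0$, apply Lemma \ref{pos} with $\beta+1$ and the first claim of Lemma \ref{loc}. This gives a rate faster than $\eps_n$, and proves (i).

If $\mu$ has order $\nu$, then $\tau_+=\tau_-$. Lemma \ref{loc} shows that $\{\la\notin\FF_K\}$ is negligible for $K=C\eps_n^{-1/\beta}$, uniformly over $\CC_+^\beta(B)$. Let $m$ be the least power of two with $m\ge C_1K$. Take $\la_0=1+x_1+m^{-\beta}\phi_m$ with signs satisfying \eqref{far}. Then $H\gtrsim m^{-\beta}\asymp\eps_n$ on $\FF_K$, so $\eps_n$ is a lower bound.

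For a single intensity, take independent signs at all levels and put
\[
\la_0=1+x_1+\sum_{j\ge j_0}\alpha_j2^{-j\beta}\phi_{2^j},
\]
with $j_0$ a large constant. If $\beta$ is not an integer, let $\alpha_j=1$. If it is, let $\alpha_j=i^{-2}$ for $j=2^i$ and $\alpha_j=0$ otherwise. In both cases $\la_0\in\CC_+^\beta(B)$ for all signs. For each $n$ apply Lemma \ref{signs} at the level $2^j=m$, if $\alpha_j\neq0$, conditionally on the other levels. The failure probabilities are summable in $n$, so one choice of signs works for all large $n$. At this $\la_0$, the sequence $\eps_n$ is a lower bound in the first case. In the second case $\eps_n/(\log\log n)^2$ is a lower bound along a subsequence. \qed

\subsection{Proof of Theorem \ref{T2}}

Let now $\eps_n=(L/n)^{\beta/(2\beta+d)}$ and $b=\beta/(4\beta+2d)$. We first show that
\begin{equation}\label{ratio}
r_+(A'L)\lesssim r_-(bL)
\end{equation}
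along a subsequence if $\mu$ is radial and non-increasing. For $\mu$ of order $\nu$ it clearly holds for all large $n$.

In the radial case $\mu<e^{-2t}$ outside the ball of radius $r_-(2t)$. The mass outside this ball is thus at most $Ce^{-2t}r_+(2t)^d\le e^{-t}$ for large $t$, so that $r_+(t)\lesssim r_-(2t)$. If \eqref{ratio} held along no subsequence, monotonicity would give $r_-(Ct)/r_-(t)\to\infty$ for $C=4A'/b$. Then $r_-$ would grow faster than any power. But the exponential moment of $\mu$ forces $r_-(t)\lesssim t$. From now on we consider only $n$ for which \eqref{ratio} holds.

Choose an interval $[\ell_0,\ell_1]\subset(0,\infty)$ of positive prior mass. Put $w(x)=\psi(c_\mu\ell_0x)$ and $f=\sigma(w)$. The function $w$ is analytic and non-constant, so $f$ is smooth, positive and non-constant on $S$. By \eqref{rk}, $\|w\|_{\HH^\ell}$ is bounded for $\ell\in[\ell_0,\ell_1]$. Hence \eqref{sb} with $K=n^{1/(4\beta+2d)}$ gives
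\[
\Pi(\|\la-f\|_\infty\le C/n)\ge\exp(-o(n\eps_n^2)).
\]

Take an even $m\asymp\eps_n^{-1/\beta}$ and reset $K=m/C_1$, so that $K^dL\asymp n\eps_n^2$. For a constant $\eta\in(0,1]$ let $\la_0=f+\eta m^{-\beta}\phi_m$, with signs satisfying \eqref{far}. Then $\la_0\in\CC_+^\beta(B)$, and \eqref{PM} holds with $\delta_n=C\eta\eps_n$. Neither $B$ nor $C$ depends on $\eta$. With $x=K/(2r_+(A'L))$, Lemma \ref{signs} shows that
\[
\{H<c\eta\eps_n\}\subset\{\ell\le x,\ \la\notin\FF_K\}\cup\{\ell>x,\ H\le n^{-b}\}.
\]
The first event on the right is negligible by \eqref{rem}. By Lemma \ref{occam} and \eqref{ratio}, the second has prior probability at most $\exp(-c'K^dL)\le\exp(-c''n\eps_n^2)$, with $c''$ independent of $\eta$. For small $\eta$ this is below $e^{-4n\delta_n^2}$, and Theorem \ref{gen}(a) applies. \qed

\subsection{Proof of Theorem \ref{T3}}

For the logistic link, $\log\sigma$ is $1$-Lipschitz. In the first two parts of the proof, $\beta\le2$ and
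\[
\zeta_n=\zeta_n(\beta),\qquad J=\zeta_n^{-2/\beta},\qquad h=1/J,\qquad \ell_n=J/r_-(\log L).
\]
Thus $h^\beta=\zeta_n^2$ and $\ell_n^dL^\tau\asymp n\zeta_n^2$.

\paragraph{Upper bound in (i).}
By Lemma \ref{loc} it suffices to prove \eqref{PM} with $\delta_n\asymp\zeta_n$. For $x\in\RR^d$ let $x'$ be the nearest point of $[h,1-h]^d$. With $T=2B+2$, put
\[
u(x)=\la_0(x')+h^\beta,\qquad v=\sigma^{-1}(u/T)=\log u-\log(T-u).
\]
Let $s(x)$ be the distance of $x\in S$ to the boundary of $S$. If $\beta>1$, Taylor's formula in the direction $-\nabla\la_0(x)$ and the inequality $\la_0\ge0$ give
\begin{equation}\label{grad}
\|\nabla\la_0(x)\|\lesssim\la_0(x)/z+z^{\beta-1},\qquad0<z\le s(x).
\end{equation}
(Inequalities of this kind are classical; see \citealp{RSH}.) In particular $h\|\nabla\la_0(x')\|\lesssim u(x)$. Using this for $\beta>1$, and $u\ge h^\beta$ for $\beta\le1$, we find
\begin{equation}\label{lip}
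|v(x+hy)-v(x)|\lesssim Y:=1+\|y\|,\qquad x,y\in\RR^d .
\end{equation}
We also have
\begin{equation}\label{ul}
\int_S(u-\la_0)^2/u\lesssim h^\beta .
\end{equation}
Indeed, $|u-\la_0|\lesssim h^\beta\le u$, except when $\beta>1$ and $s(x)<h$. That layer has volume $O(h)$, and on it $|u-\la_0|\lesssim h\|\nabla\la_0(x')\|+h^\beta\lesssim h\wedge u$.

Next we bound the second difference $\Delta=v(x+hy)+v(x-hy)-2v(x)$. We claim that
\begin{equation}\label{second}
\int_Su\Delta^2\,dx\lesssim Y^6h^\beta .
\end{equation}
Put $u_\pm=u(x\pm hy)-u(x)$ and $\omega=\max|u_\pm|/u$. Taylor's formula if $\omega\le1/2$, and \eqref{lip} otherwise, give
\[
|\Delta|\lesssim Y(1\wedge\omega),\qquad|\Delta|\lesssim|u_++u_-|/u+Y(\omega\wedge\omega^2).
\]
By the first bound, $u\Delta^2\lesssim Y^2\max|u_\pm|\lesssim Y^3h^{\beta\wedge1}$. This proves \eqref{second} for $\beta\le1$. For $\beta>1$ it shows that the layer $\{s<hY\}$ contributes $O(Y^4h^2)$.

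Outside this layer $u_\pm=\pm h\langle\nabla\la_0,y\rangle+O(Y^2h^\beta)$. Since $\omega\le\omega_1+\omega_2$ implies $\omega\wedge\omega^2\le4\omega_1^2+2\omega_2$, the second bound gives
\[
|\Delta|\lesssim Y^3\Big(\frac{h^\beta}u+\frac{h^2\|\nabla\la_0\|^2}{u^2}\Big),\qquad
u\Delta^2\lesssim Y^6\Big(h^\beta+\frac{h^4\|\nabla\la_0\|^4}{u^3}\Big).
\]
Apply \eqref{grad} with $z=s\wedge u^{1/\beta}$. If $u^{1/\beta}\le s$, then $\|\nabla\la_0\|^4/u^3\lesssim u^{1-4/\beta}\le h^{\beta-4}$. Otherwise $\|\nabla\la_0\|\lesssim1\wedge(u/s)$, and the same quotient is $O(s^{-3})$. As $\int_{s\ge h}s^{-3}\,dx\lesssim h^{-2}$, the claim \eqref{second} follows.

Because $\psi$ is even, $v_J-v=\frac12\int\Delta\,\psi(y)\,dy$. So \eqref{lip} and \eqref{second} give
\[
\|v_J-v\|_\infty\lesssim1,\qquad\int_Su(v_J-v)^2\lesssim h^\beta .
\]
Let $w=\chi v$. Since $|v|\lesssim L$ and $\psi$ decays rapidly, $\|w_J-v_J\|_\infty\le1/n$. Moreover $\|w\|_{L^2(\RR^d)}\lesssim L$, and \eqref{lip} gives $\|w(\cdot+z)-w\|_{L^2(\RR^d)}\lesssim1+J\|z\|$. For $\ell\in[\ell_n,2\ell_n]$, inequality \eqref{rk2} with $t=\log L$ now yields
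\[
\|w_J\|^2_{\HH^\ell}\lesssim\ell^d\big(L^2+L(1+J/\ell)^2\big)\lesssim\ell_n^dL^2 .
\]
Thus \eqref{sb2} holds with $f=w_J$ and $\tau'=\tau$. On that event $|\log(\la/u)|\le|v_J-v|+C/n$. Hence $\la\asymp u$ and, by \eqref{ul},
\[
D(\la)\lesssim\int_Su\log^2(\la/u)+\int_S(u-\la_0)^2/u\lesssim h^\beta=\zeta_n^2 .
\]
This proves \eqref{PM}.

\paragraph{Lower bound in (i).}
Fix a smooth $f_0\ge0$ that equals $0$ for $x_1\le1/2$ and $1$ for $x_1\ge3/4$. Consider
\begin{equation}\label{fam}
\la_0=f_0+2\alpha+\alpha\phi_m,\qquad\alpha=m^{-\beta},
\end{equation}
where $m\ge J$ and the signs will be chosen below. These functions lie in $\CC^\beta(B)$, so the constants in what follows do not depend on this choice. We use the Gaussian concentration inequality in the following form. If $G$ is a centred stationary GP with variance $s_0^2$ and spectral density at most $\Lambda$, then
\begin{equation}\label{conc}
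\PP(\|G\|_2\ge s_0+z)\le\exp\big(-z^2/(2(2\pi)^d\Lambda)\big).
\end{equation}

We first sharpen the bound on $\ell$. Choose $b>0$ with $\zeta_n\le n^{-2b}$, so that $\{H>n^{-b}\}$ is negligible. If $H\le n^{-b}$, then $\la\le n^{-b}$ on one set of measure at least $1/8$, and $\la\ge1/2$ on another. The values of $g$ on these two sets differ by at least $bL-\log2$, so $\|g\|_2\ge bL/9$. By \eqref{conc} this has $\PP_\ell$-probability at most $\exp(-c\ell^dL^2)$. Together with Theorem \ref{gen}(a) and Lemma \ref{loc}, this shows that $\{\ell>\bar\ell\}$ is negligible for $\bar\ell=C(n\zeta_n^2/L^\tau)^{1/d}\asymp\ell_n$.

Let $K=C'\bar\ell(\log L)^{1/\nu}\asymp J$. For $\ell\le\bar\ell$ write $g=g_1+g_2$, where $g_1$ carries the frequencies of norm at most $K/2$ and $g_2$ the others. The proof of Lemma \ref{sieve}, in which the tail integral is now absent, gives $g_1\in\GG_K$ with probability at least $1-e^{-n}$. If $C'$ is large, $g_2$ has variance at most $L^{-4}$, and its spectral density is at most
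\[
C\ell^{-d}e^{-c(K/\ell)^\nu}\lesssim K^{-d}e^{-c'(K/\ell)^\nu}\le\bar\ell^{-d}L^{-\tau-4}.
\]
By \eqref{conc}, $\PP_\ell(\|g_2\|_2>1/L)\le\exp(-c\bar\ell^dL^{\tau+2})$, which is far below $e^{-4n\delta_n^2}$. So outside a negligible event there are $p\in\TT_K$ and $t\in\Gamma_n$ with $\|g-p\|_2\le2/L$ and $|\la^*-t|\le n^{-3}$.

Now take an even $m\asymp J$ with $m\ge J\vee C_1K$, and signs satisfying \eqref{far}. On a set of measure at least $2^{-d-5}$ we have
\[
|g-p|\le0.1,\qquad\alpha\le\la_0\le3\alpha,\qquad|t\sigma(p)-\la_0|\ge\alpha .
\]
On this set $t\sigma(p)/\la_0\notin(2/3,4/3)$, and hence $t\sigma(g)/\la_0\notin(0.74,1.2)$. It follows that $H\ge c\sqrt\alpha-n^{-3/2}\gtrsim\zeta_n$.

\paragraph{Part (ii).}
The upper bound follows from (i), as $\CC^\beta(B)\subset\CC^2(B')$ for some $B'$. For $\la_0(x)=x_1$, condition \eqref{PM} holds with $\delta_n\asymp\zeta_n(2)$. By Lemma \ref{loc}, $\{\la\notin\FF_K\}$ is negligible for $K=n^{1/(d+2)}L^C$. Put $\eps=1/(KL^3)$. By \eqref{close} and Fubini's theorem it suffices to show that
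\[
\int_0^1\big(\sqrt{t\sigma(p(x))}-\sqrt x\big)^2dx\ge\eps^2
\]
for all $t>0$ and all functions $p$ of one variable with $|p^{(j)}|\le K^jn^{d+2}$ for all $j\ge0$.

Suppose that this fails. Then $t\ge1/2$. On $E=\{x:t\sigma(p(x))/x\notin[1/4,4]\}$ the integrand is at least $x/4$, so $|E|\le3\eps$. For $x\in(0,1/K]\setminus E$ we have $\sigma(p(x))\le1/2$. Since $p=\log\sigma(p)-\log(1-\sigma(p))$, this gives $|p(x)-\log(x/t)|\le\log8$.

On $[0,1/K]$ the Taylor polynomial of $p$ of degree $k=\lceil L\rceil$ differs from $p$ by at most $n^{d+2}/k!\le1$. Subtracting a constant from it, we obtain a polynomial $F$ of degree at most $k$ with
\begin{equation}\label{logapp}
|F(x)-\log(x/\eps)|\le4,\qquad x\in[\eps,1/K]\setminus E .
\end{equation}
So $|F|\le4+3\log L$ on $[0,1/K]$, except on a subset of relative measure at most $\theta=4L^{-3}$.

We use two classical inequalities \citep[Section 5.1]{BE}. By the Remez inequality, the supremum of $|F|$ on the whole interval exceeds this bound by at most a factor $((1+\sqrt\theta)/(1-\sqrt\theta))^k$, which tends to $1$. By the Markov inequality for polynomials, on this interval
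\[
\sup|F'|\le2k^2K\sup|F|\lesssim KL^2\log L .
\]
Choose $x\in[\eps,5\eps]\setminus E$ and $\tilde x\in[e^{11}\eps,2e^{11}\eps]\setminus E$. Then \eqref{logapp} gives $F(\tilde x)-F(x)\ge11-\log5-8>1$. The derivative bound gives $F(\tilde x)-F(x)\lesssim(\log L)/L$, a contradiction. \qed

\subsection{The minimax rate when zeros are allowed}\label{bench}

Let $\beta>0$ and $\eps=n^{-\beta/(2\beta+2d)}$. By the entropy bound for H\"older balls, there is a set of at most $\exp(C\eps^{-2d/\beta})=e^{Cn\eps^2}$ positive continuous functions that contains, for each $\la_0\in\CC^\beta(B)$, a function $u$ with $0<u-\la_0\le\eps^2$. For this function $D(u)\le\eps^2$. By Theorem \ref{gen}, the uniform prior on this set attains the rate $\eps$.

Conversely, take the family \eqref{fam} with $m^{\beta+d}\asymp n$. Changing one sign changes $\la_0$ on one cell only, and the two intensities satisfy $H^2\asymp m^{-\beta-d}\asymp1/n$. The Hellinger affinity $e^{-nH^2/2}$ of the two laws of the data is thus bounded away from zero. Assouad's lemma \citep[Section 2.7]{Tsy} shows that every estimator has maximal risk of order at least $m^{-\beta}\asymp\eps^2$ for the loss $H^2$.

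\section{Concluding remarks}\label{concl}

\citet{KvZ} asked where the boundary between good and suboptimal behaviour of the SGCP lies. For kernels of order $\nu$ our results locate it in two directions. Within the family \eqref{ell}, the best possible rate is attained exactly when $q\le1+d/\nu$, and no other fixed prior on $\ell$ improves on it. When the intensity may vanish, the logistic SGCP is nearly minimax exactly when $\beta\le2$.

Some questions remain. In Theorem \ref{T3}(ii) we have found the power of $n$, but not that of the logarithm, and our example has its zeros on the boundary of $S$. For spectral densities that do not have an order, the exponent in Theorem \ref{T1}(i) is only an upper bound. We also do not know whether condition \eqref{link}, which is used only in Lemma \ref{occam}, can be dropped.

\end{document}
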